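\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Exs}[Thm]{Examples}
\newtheorem{Rk}[Thm]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\renewcommand{\L}{\mathcal L}
\renewcommand{\P}{\mathcal P}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Mnd}{\mathbf{Mnd}}
\newcommand{\Preth}{\mathbf{Preth}}
\newcommand{\two}{\mathbf 2}
\DeclareMathOperator{\Lan}{Lan}
\DeclareMathOperator{\Hom}{Hom}
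\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title{Monads and theories beyond local presentability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  For a small dense subcategory $\A$ of a locally presentable enriched
  category $\E$, Bourke and Garner proved that $\A$-nervous monads on
  $\E$ are equivalent to $\A$-theories. We determine how far local
  presentability can be weakened. The equivalence holds whenever $\E$
  is locally bounded, with no further condition on $\A$. Over a
  well-powered and cowellpowered base, it holds for all cocomplete
  $\E$ precisely when all orthogonality classes of enriched presheaves
  are reflective.

  For every locally finitely presentable base which is not a preorder,
  we deduce that the monad--theory equivalence for cocomplete
  categories is equivalent to weak Vop\v enka's principle. Over
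  compactly generated spaces it is false. Finally, we show that an
  ordinary accessible category has free models for all pretheories, on
  all choices of arities, just when it has non-empty colimits.
\end{abstract}

\section{Introduction}

A kind of algebraic structure can be specified through its operations,
which assemble into a theory, or through its free algebras, which
assemble into a monad. For finitary structure on sets the two
descriptions are interchangeable~\cite{Linton}, and the same has since
been shown for many kinds of structure on other
categories~\cite{Power,NP,LR,BMW}. Bourke and Garner~\cite{BG} derived
most of these correspondences from one theorem. Its data are a locally
presentable category $\E$, enriched over a locally presentable base
$\V$, and a small dense subcategory $\A$ of arities. From these they
construct an adjunction
\begin{equation}\label{eq:adj}
  \Psi \colon \Preth_\A(\E) \rightleftarrows \Mnd(\E) \colon \Phi
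\end{equation}
between $\A$-pretheories and monads, and prove that it restricts to an
equivalence between $\A$-theories and $\A$-nervous monads.

Local presentability plays no part in the definitions of these
notions. It serves only to provide each pretheory with free models.
Lucyshyn-Wright and Parker~\cite{LWPstr} turned this observation into
an axiom: they call $\A$ \emph{amenable} if every theory has free
models, and \emph{strongly amenable} if every pretheory does. They
prove strong amenability in two situations, which to our knowledge are
the most general so far treated. In the first, $\A$ is contained in a
subcategory of arities which is both bounded and \emph{eleutheric},
the latter being an exactness condition on Kan extensions. In the
second, $\V$ is locally bounded and $\E$ is the category of models of
a limit sketch in $\V$. In another direction, Arkor and
McDermott~\cite{AM} describe the models of a theory as the algebras
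for a relative monad. This needs no such hypotheses, but it does not
produce a monad on $\E$.

Our first goal is to remove the extra conditions in the locally
bounded case. We show in Theorem~\ref{thm:bounded} that boundedness of
the arities is enough on its own. In particular, every small dense
subcategory of a locally bounded $\V$-category is strongly amenable.

Our main goal is to decide the statement one would most like to have,
in which $\E$ is only assumed cocomplete, as in Weber's nerve
theorem~\cite{Weber}. It is remarked in~\cite[Section~7.1]{BG} that
Vop\v enka's principle erases the difference between this assumption
and local presentability. That leaves open whether the correspondence
itself depends on any axiom of this kind. We show that it does, and
identify the axiom. Theorem~\ref{thm:criterion} applies to every
well-powered and cowellpowered base, and so to every locally
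presentable one. It says that the correspondence holds for all
cocomplete $\V$-categories if and only if every orthogonality class in
every presheaf $\V$-category is reflective. Theorem~\ref{thm:main}
then gives the following for each locally finitely presentable $\V$
other than a preorder, such as sets, abelian groups, chain complexes
or categories:
\begin{quote}
  \emph{Nervous monads and theories correspond, for every small dense
    subcategory of every cocomplete $\V$-category, if and only if weak
    Vop\v enka's principle holds.}
\end{quote}
This principle is strictly weaker than Vop\v enka's~\cite{Wilson1},
and does not force $\E$ to be locally presentable.

The ``if'' direction follows quickly from a theorem of Ad\'amek,
Rosick\'y and Trnkov\'a~\cite{ART}; the work lies in the converse. A
non-reflective orthogonality class is not itself a counterexample,
since we need a category which \emph{is} cocomplete, and a
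\emph{small} theory on it which has free models on the arities but not
on all objects. We obtain one by considering arrows $O \to W$ such
that certain extension problems posed in $O$ have unique solutions in
$W$. These conditions can be met in one step, and so define a
cocomplete category. The theory which inverts the arrow turns each
solution into a new problem, and the resulting process does not stop.

The paper is arranged as follows. Section~\ref{sec:setting} recalls
the definitions and the role of free models, and
Section~\ref{sec:bounded} treats bounded arities. In
Section~\ref{sec:cocomplete} we prove the criterion for cocomplete
categories, and in Section~\ref{sec:practice} we evaluate it for
particular bases; for compactly generated spaces it fails with no
set-theoretic assumption. Section~\ref{sec:colimits} shows that, for
ordinary categories, free models for all pretheories force the
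existence of all non-empty colimits. Section~\ref{sec:deferred}
contains the proofs of three lemmas.

\section{Theories and their free models}
\label{sec:setting}

\subsection{The setting}
We fix a Grothendieck universe. Its elements are the \emph{small}
sets, its subsets are the \emph{classes}, and ordinals are understood
to be small. The base $\V$ is a locally small, complete and cocomplete
symmetric monoidal closed category, with unit $I$ and underlying
category $\V_0$. Limits and colimits in $\V$-categories are small and
weighted, $v \cdot X$ denotes a tensor, and subcategories are full.
For a class $\Theta$ of maps in a $\V$-category $\P$, the
\emph{orthogonality class} $\Theta^\perp$ comprises those $Y$ for
which each $\P(\theta, Y)$ with $\theta \in \Theta$ is invertible in
$\V$.

A cotensor-preserving $\V$-functor with cotensored domain has a left
adjoint as soon as its underlying functor
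does~\cite[Theorem~4.85]{Kelly}. Hence a limit-closed subcategory of a
complete $\V$-category is reflective whenever it satisfies the
solution set condition. We use both facts without further comment.

By a \emph{subcategory of arities} we mean a small dense subcategory
$K \colon \A \hookrightarrow \E$. Thus the nerve functor
$N_K \colon \E \to [\A^\op, \V]$, given by $N_K X = \E(K{-},X)$, is
fully faithful; the presheaves in its essential image are the
\emph{$K$-nerves}. Any small subcategory containing $\A$ is again
dense. If $\E$ is cocomplete, then $N_K$ has a left adjoint, and so
$\E$ is also complete.

\subsection{Pretheories and monads}
The following definitions are those of~\cite{BG}. An
\emph{$\A$-pretheory} is an identity-on-objects $\V$-functor
$J \colon \A \to \T$, and it is an \emph{$\A$-theory} if each
$\T(J{-},a)$ is a $K$-nerve. The $\V$-category $\Mod_c(\T)$ of
\emph{concrete models}, with its forgetful functor $U_\T$ to $\E$, is
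the pullback along $N_K$ of the restriction functor
$[\T^\op,\V] \to [\A^\op,\V]$. So a concrete model is an object $X$
with an associative action
\begin{equation}\label{eq:action}
  \T(b,a) \otimes \E(a,X) \to \E(b,X) \qquad (a,b \in \A)
\end{equation}
extending that of $\A$. The projection to $[\T^\op,\V]$ is an
equivalence onto the subcategory $\Mod(\T)$ of presheaves whose
restriction to $\A$ is a $K$-nerve. Pretheories can be built by freely
adjoining morphisms and equations to $\A$, as
in~\cite[Section~3.2]{BG}.

For a $\V$-monad $\mathsf S$ on $\E$, the theory $\Phi\mathsf S$ is
the subcategory $\A_{\mathsf S}$ of the Kleisli category on the
objects of $\A$. The monad is \emph{$\A$-nervous} if the nerve functor
$\E^{\mathsf S} \to [\A_{\mathsf S}^\op, \V]$ is fully faithful with
essential image $\Mod(\Phi\mathsf S)$.

\subsection{Free models}
We say that $\T$ \emph{has free models} if $U_\T$ has a left adjoint,
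and call $\A$ \emph{strongly amenable} if every $\A$-pretheory has
free models. The next result is proved in~\cite[Theorems~2 and~19]{BG}
in the locally presentable case, and in~\cite[Theorem~2.1]{LWPstr} in
general.

\begin{Thm}\label{thm:known}
  If $\A$ is strongly amenable, then $\Phi$ has a left adjoint $\Psi$
  with $\E^{\Psi\T} \cong \Mod_c(\T)$ over $\E$, and the
  adjunction~\eqref{eq:adj} restricts to an adjoint equivalence
  between $\A$-theories and $\A$-nervous monads.
\end{Thm}

\begin{Lemma}\label{lem:free}
  A pretheory $\T$ has free models if either $\T \cong \Phi\mathsf S$
  for some $\A$-nervous $\mathsf S$, or $\Mod(\T)$ is reflective in
  $[\T^\op,\V]$.
\end{Lemma}

\begin{proof}
  In the first case $\E^{\mathsf S} \simeq \Mod_c(\T)$, compatibly up
  to isomorphism with the forgetful functors. In the second, if
  $M \in \Mod(\T)$ restricts to $N_K Y$, then
  \[
    [\T^\op,\V](\Lan_{J^\op} N_K X, M) \cong
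    [\A^\op,\V](N_K X, N_K Y) \cong \E(X,Y)\,,
  \]
  so the reflection of $\Lan_{J^\op} N_K X$ is a free model on $X$.
\end{proof}

\section{The correspondence for bounded arities}
\label{sec:bounded}

In this section $\P$ is a cocomplete and cotensored $\V$-category
whose underlying category has a proper factorisation system. We call
the maps in the left class \emph{covers} and those in the right class
\emph{embeddings}, and we assume that every class of covers with a
common domain has a wide pushout. A cocone is \emph{tight} if the
induced map out of the colimit is a cover.

\begin{Defn}\label{def:bounded}
  An object $a \in \P$ is \emph{bounded} if, for all sufficiently
  large regular $\lambda$ and all $b \in \P$, the functor
  $\P(a,{-}) \cdot b$ sends each tight cocone of embeddings on a
  $\lambda$-chain to a tight cocone.
\end{Defn}

Call a class-indexed family $(m_i \colon Y \to Z_i)$ a \emph{joint
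  embedding} if, given a cover $c \colon B \to B'$ and maps
$u \colon B \to Y$ and $v_i \colon B' \to Z_i$ with $v_i c = m_i u$,
there is a $d \colon B' \to Y$ with $dc = u$ and $m_i d = v_i$. The
following lemma is standard (compare~\cite[Section~15]{AHS}), and we
prove it in Section~\ref{sec:deferred}.

\begin{Lemma}\label{lem:sources}
  Every class-indexed family of maps with a common domain factors as a
  cover followed by a joint embedding. Joint embeddings are jointly
  monic. If $(m_i k)$ is a joint embedding, then $k$ is an embedding.
\end{Lemma}

The proof of the next theorem uses the method of Freyd and
Kelly~\cite{FK,Kelly80}. It works with the models directly, and so
never needs the monad to be a Kan extension from the arities.

\begin{Thm}\label{thm:bounded}
  Let $\Theta$ be a small, possibly empty, set of maps in $\P$ with
  bounded domains, and let $\E = \Theta^\perp$. Any subcategory of
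  arities $\A \subseteq \E$ whose objects are bounded in $\P$ is
  strongly amenable.
\end{Thm}

\begin{proof}
  Given an $\A$-pretheory $\T$, define an endofunctor of $\P_0$ by
  \[
    HX = \sum_{a,b \in \A} \P(a,X) \cdot (\T(b,a) \cdot b) \; +
    \sum_{(\theta \colon p \to q) \in \Theta} \P(p,X) \cdot q\,.
  \]
  An algebra structure $HX \to X$ amounts to maps as
  in~\eqref{eq:action} together with maps $\P(p,X) \to \P(q,X)$.
  Require the former to be an action extending that of $\A$, and the
  latter to be inverse to the maps $\P(\theta,X)$. This identifies the
  underlying category of $\Mod_c(\T)$ with a full subcategory of
  $H$-algebras. Each requirement equates two maps into some $\P(c,X)$
  which are natural in the algebra $X$. As $\P(c,{-})$ preserves
  jointly monic families, an $H$-algebra with a jointly monic family
  of homomorphisms into models is itself a model. By boundedness, we
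  may fix a regular $\lambda$ such that $H$ sends tight cocones of
  embeddings on $\lambda$-chains to tight cocones.

  Let $X \in \E$, and let $(x_i \colon X \to Z_i)$ be the family of
  all maps from $X$ to models $(Z_i, z_i)$. We define a chain
  $(Y_\alpha)_{\alpha \leqslant \lambda}$ and compatible joint
  embeddings $(m^\alpha_i \colon Y_\alpha \to Z_i)$ by repeated use of
  Lemma~\ref{lem:sources}. We obtain $Y_0$ by factoring $(x_i)$. We
  obtain $Y_{\alpha+1}$ by factoring the family
  \[
    \langle m_i^\alpha,\, z_i \circ Hm_i^\alpha \rangle \colon
    Y_\alpha + HY_\alpha \to Z_i\,,
  \]
  and for a limit ordinal $\alpha$ we factor the family out of
  $\colim_{\beta<\alpha} Y_\beta$. Write $Y = Y_\lambda$ and
  $m_i = m_i^\lambda$.

  The maps $k_\alpha \colon Y_\alpha \to Y$ for $\alpha < \lambda$ are
  embeddings and form a tight cocone. So the induced map
  $c \colon \colim_{\alpha<\lambda} HY_\alpha \to HY$ is a cover. The
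  composite of $HY_\alpha \to Y_{\alpha+1} \to Y$ with $m_i$ is
  $z_i \circ Hm_i \circ Hk_\alpha$. As the $m_i$ are jointly monic,
  these maps induce $u \colon \colim_{\alpha<\lambda} HY_\alpha \to Y$
  with $m_i u = z_i \circ Hm_i \circ c$. There is therefore a map
  $y \colon HY \to Y$ with $yc = u$ and $m_i y = z_i \circ Hm_i$. Thus
  $(Y,y)$ is a model, and each $x_i$ factors through $X \to Y$ by the
  homomorphism $m_i$.

  Two homomorphisms out of $Y$ which agree on $X$ agree on each
  $Y_\alpha$, by induction: covers are epic, and the map
  $HY_\alpha \to Y_{\alpha+1} \to Y$ equals $y \circ Hk_\alpha$. So
  the underlying functor of $U_\T$ has a left adjoint. Finally, $\E$
  is closed under cotensors in $\P$ and $U_\T$ creates them, so $U_\T$
  has a left adjoint too.
\end{proof}

\begin{Exs}\label{exs:bounded}\hfill
  \begin{enumerate}[(i)]
  \item Let $\V$ and $\P = \E$ be locally presentable, with the
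    monomorphisms as embeddings. For large $\lambda$, tight cocones of
    embeddings on $\lambda$-chains are colimits, and are preserved by
    $\E(a,{-})$. So every object is bounded, and we recover the
    theorem of~\cite{BG}.
  \item Let $\V$ be locally bounded, and let $\P = \E$ be a locally
    bounded $\V$-category~\cite{LWPlb} with a subcategory of arities
    $\A$. By~\cite[Proposition~6.1.14]{LWPpres}, for $a \in \A$ the
    functor $\E(a,{-}) \colon \E \to \V$ preserves sufficiently
    filtered unions. Each $({-}) \cdot b$ preserves colimits and
    covers, so $a$ is bounded. Hence \emph{every subcategory of
      arities in a locally bounded $\V$-category is strongly
      amenable}. In~\cite[Theorem~2.2]{LWPstr} this is obtained under
    the further assumption that $\A$ lies in a small eleutheric
    subcategory, or that $\E$ is sketchable.
  \item With $\V$ locally bounded, take $\P$ to be a presheaf
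    $\V$-category. Every presheaf lies in some subcategory of arities,
    and so is bounded by (ii). Allowing $\Theta$ to vary now recovers
    the result of~\cite{LWPstr} for all sketchable $\E$.
  \end{enumerate}
\end{Exs}

The results of~\cite{LWPstr} for eleutheric arities also permit large
$\A$ and improper factorisation systems. We do not treat these.

\section{The correspondence for cocomplete categories}
\label{sec:cocomplete}

Throughout this section, $\V_0$ is well-powered and cowellpowered. In
a presheaf $\V$-category we can then form images pointwise, using the
(strong epi, mono) factorisation, and each presheaf has only a small
set of subobjects and of such quotients. Our aim is to turn any
non-reflective orthogonality class into a theory without free models.

\subsection{A chain of approximations}
Suppose that $\L = \Theta^\perp$ is not reflective in
$\P = [\C^\op,\V]$, where $\C$ is small. We identify objects of $\C$
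with representables. Let $\B$ comprise the presheaves which admit a
monomorphism into an object of $\L$. It is closed under limits and
subobjects, so images provide solution sets, and $\B$ is reflective.
Write $Q$ for the reflector.

Given a chain $(D_\alpha)$ in $\P$ indexed by all ordinals, we call
$Y \in \B$ \emph{local} if $\P(D_\alpha,Y) \to \P(D_0,Y)$ is
invertible for every $\alpha$.

\begin{Lemma}\label{lem:chain}
  There is a chain $(D_\alpha)$ with the following properties.
  \begin{enumerate}[(i)]
  \item For each $Y \in \B$ there is a $\beta$ such that
    $\P(D_\alpha,Y) \to \P(D_\beta,Y)$ is invertible for all
    $\alpha \geqslant \beta$.
  \item For each $c \in \C$, the object $Qc$ is local.
  \item There is no map from $D_0$ to a local object through which all
    maps from $D_0$ to local objects factor.
  \end{enumerate}
\end{Lemma}

\begin{proof}
  We run the usual orthogonal reflection construction inside $\B$.
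  Choose $X \in \P$ with no reflection into $\L$, and list $\Theta$ as
  $(\theta_\alpha \colon p_\alpha \to q_\alpha)$ so that each member
  occurs at arbitrarily large ordinals. Put $D_0 = QX$. Let
  $D_{\alpha+1}$ be the result of applying $Q$ to the pushout of
  \[
    D_\alpha \longleftarrow \P(p_\alpha, D_\alpha) \cdot p_\alpha
    \longrightarrow \P(p_\alpha, D_\alpha) \cdot q_\alpha\,,
  \]
  and at limit ordinals apply $Q$ to the colimit. For $Y \in \L$, the
  functor $\P({-},Y)$ inverts $X \to D_0$ and all maps of the chain.

  The chain is not eventually constant. For suppose it were constant
  from $\beta$ on. Given $\theta \colon p \to q$ in $\Theta$, take
  $\alpha \geqslant \beta$ with $\theta_\alpha = \theta$. By
  construction, the isomorphism
  $\P(p,D_\alpha) \to \P(p,D_{\alpha+1})$ factors through
  $\P(\theta,D_{\alpha+1})$, which is thus split epic. It is also
  monic, since $D_{\alpha+1}$ is a subobject of an object of $\L$. So
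  $D_\beta \in \L$, and $X \to D_\beta$ is a reflection, contrary to
  the choice of $X$.

  If $Y$ is a subobject of an object of $\L$, then each
  $\P(D_\alpha,Y) \to \P(D_0,Y)$ is monic. These subobjects of
  $\P(D_0,Y)$ decrease with $\alpha$, so well-poweredness gives (i).
  As $\C$ is small, one $\beta$ serves for all the objects $Qc$.
  Discard the terms before $D_\beta$ and renumber. Then (ii) holds and
  (i) still holds. Moreover, objects of $\L$ are local, and the chain
  is still not eventually constant.

  Suppose that $D_0 \to L$ were a map as in (iii). Since $L$ is local,
  it extends uniquely to a cocone $(D_\alpha \to L)$. For each
  $\alpha$ choose a monomorphism $m \colon D_\alpha \to Y$ with
  $Y \in \L$. Its restriction to $D_0$ factors through some $L \to Y$,
  and since $Y$ is local, the composite $D_\alpha \to L \to Y$ is $m$.
  So each $D_\alpha \to L$ is monic. But $L$ has only a small set of
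  subobjects, so the chain is eventually constant, a contradiction.
\end{proof}

\subsection{A cocomplete category of arrows}
Fix such a chain, and for $\alpha > 0$ write
$D_{<\alpha} = \colim_{\beta<\alpha} D_\beta$, formed in $\P$. By
induction, $Y \in \B$ is local just when it is orthogonal to each
$D_{<\alpha} \to D_\alpha$. The $\V$-category $\P^\two$ of arrows in
$\P$ is again a presheaf $\V$-category. We define
$\E \subseteq \P^\two$ to comprise those $\iota \colon O \to W$ with
$O,W \in \B$ for which the projection
\begin{equation}\label{eq:E}
  \P(D_{<\alpha},O) \times_{\P(D_{<\alpha},W)} \P(D_\alpha,W)
  \longrightarrow \P(D_{<\alpha},O)
\end{equation}
is invertible for all $\alpha > 0$. This says that, for all $v \in \V$
and $x \colon v \cdot D_{<\alpha} \to O$, the map $\iota x$ extends
uniquely to $v \cdot D_\alpha \to W$. Any arrow in $\B$ with local
codomain lies in $\E$, and an invertible arrow lies in $\E$ only if
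its codomain is local.

\begin{Prop}\label{prop:E}
  $\E$ is reflective in $\P^\two$, and hence cocomplete.
\end{Prop}

\begin{proof}
  Both sides of~\eqref{eq:E} are continuous in $\iota$, so $\E$ is
  closed under limits. To find a solution set for $O_0 \to W_0$,
  consider any map from it to an object $\iota \colon O \to W$ of
  $\E$. Let $O' \subseteq O$ be the image of $O_0$. Since $O' \in \B$,
  Lemma~\ref{lem:chain}(i) gives a $\beta > 0$, depending only on
  $O'$, such that $O'$ is orthogonal to $D_{<\alpha} \to D_\alpha$ for
  all $\alpha \geqslant \beta$. For $0 < \alpha < \beta$, the
  evaluation map $\P(D_{<\alpha},O') \cdot D_{<\alpha} \to O'$,
  followed by $\iota$, extends to a map
  $\P(D_{<\alpha},O') \cdot D_\alpha \to W$. Let $W' \subseteq W$ be
  the image of the resulting map
  \[
    W_0 + O' + \sum_{0<\alpha<\beta} \P(D_{<\alpha},O') \cdot D_\alpha
    \longrightarrow W\,.
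  \]
  Then $\iota$ restricts to $\iota' \colon O' \to W'$, and the given
  map factors through $\iota'$.

  We claim that $\iota' \in \E$. Certainly $O',W' \in \B$. Given
  $x \colon v \cdot D_{<\alpha} \to O'$, an extension of $\iota' x$ is
  unique if it exists, as $W' \subseteq W$. If $\alpha < \beta$, one
  exists because $x$ factors through the evaluation map by way of its
  transpose $v \to \P(D_{<\alpha},O')$. If $\alpha \geqslant \beta$,
  then $x$ itself extends to $v \cdot D_\alpha \to O'$. This proves
  the claim. Up to isomorphism there is only a small set of
  possibilities for $O'$, and for each of these only a small set of
  possibilities for $W'$ and $\iota'$.
\end{proof}

\subsection{A theory without free models}
The representables of $\P^\two$ are the arrows $0 \to c$ and
$1_c \colon c \to c$ for $c \in \C$. Their reflections into $\B^\two$
are
\[
  a_c = (Q0 \to Qc) \qquad\text{and}\qquad b_c = (1 \colon Qc \to Qc)\,.
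\]
By Lemma~\ref{lem:chain}(ii) these lie in $\E$, and so are also the
reflections into $\E$. They therefore span a subcategory of arities
$\A \subseteq \E$. There is a canonical map
$\sigma_c \colon a_c \to b_c$, and $\E(\sigma_c,\iota)$ is isomorphic
to the component $\iota_c \colon Oc \to Wc$. Let $J \colon \A \to \T$
be the pretheory obtained by freely inverting all the $\sigma_c$.

\begin{Prop}\label{prop:counter}
  $\T$ is an $\A$-theory. It does not have free models, and it has no
  reflection along $\Phi$.
\end{Prop}

\begin{proof}
  Restriction along $J$ identifies $[\T^\op,\V]$ with the full
  subcategory of presheaves on $\A$ which invert each $\sigma_c$. So
  $\Mod_c(\T)$ is the full subcategory of $\E$ on the invertible
  arrows, that is, on the isomorphisms between local objects.

  The presheaf $\T(J{-},b_c)$ is the reflection of
  $\A({-},b_c) = N_K b_c$ into the presheaves inverting the maps
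  $\sigma$. But $N_K b_c$ already inverts them, since $b_c$ is an
  invertible arrow. So $\T(J{-},b_c) \cong N_K b_c$. As
  $a_c \cong b_c$ in $\T$, it follows that $\T$ is a theory.

  Let $X$ be the reflection of $0 \to D_0$ into $\E$. Maps from $X$ to
  $O \to W$ correspond to maps $D_0 \to W$. So by
  Lemma~\ref{lem:chain}(iii):
  \begin{itemize}
  \item[$(\ast)$] there is no map from $X$ to a model through which
    all maps from $X$ to models factor.
  \end{itemize}
  In particular, there is no free model on $X$.

  For any $\V$-monad $\mathsf R$ on $\E$, there is a pretheory map
  $\T \to \Phi\mathsf R$ just when each $\sigma_c$ becomes invertible
  in the Kleisli category. By the Yoneda lemma, this happens just when
  every $RZ$ is a model. Suppose that $\T$ had a reflection
  $\mathsf S$ along $\Phi$. Then $SX$ is a model. Given a model $Y$,
  let $\mathsf R$ be its codensity monad, so that $RZ$ is the cotensor
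  of $Y$ by $\E(Z,Y)$. Models are closed under cotensors, so there is
  a map $\T \to \Phi\mathsf R$, and hence a monad map
  $\mathsf S \to \mathsf R$. Any $f \colon X \to Y$ now factors as
  $X \to SX \to RX \to Y$, where the last map is evaluation at $f$.
  This contradicts $(\ast)$.
\end{proof}

\begin{Rk}
  The models of $\T$ form the intersection of two reflective
  subcategories of $\P^\two$, namely $\E$ and the invertible arrows.
  Non-reflective intersections of two reflective subcategories were
  found for bitopological spaces in~\cite{AR88}, and for topological
  spaces in~\cite{TAR}.
\end{Rk}

\subsection{The criterion}
We can now say exactly when cocompleteness of $\E$ suffices.

\begin{Thm}\label{thm:criterion}
  Let $\V_0$ be well-powered and cowellpowered. The following are
  equivalent, where $\A \subseteq \E$ ranges over all subcategories of
  arities in all cocomplete $\V$-categories.
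  \begin{enumerate}[(i)]
  \item For every small $\C$, every orthogonality class in
    $[\C^\op,\V]$ is reflective.
  \item Every $\A$ is strongly amenable, so that the conclusions of
    Theorem~\ref{thm:known} hold.
  \item For every $\A$, the functor $\Phi$ has a left adjoint.
  \item For every $\A$, each $\A$-theory is isomorphic to
    $\Phi\mathsf S$ for some $\A$-nervous monad $\mathsf S$.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Assume (i). As $\E$ is cocomplete, the $K$-nerves are reflective in
  $[\A^\op,\V]$, and so are of the form $\Theta^\perp$. For any
  pretheory $\T$, we then have
  $\Mod(\T) = (\Lan_{J^\op}\Theta)^\perp$. This is reflective by (i),
  and Lemma~\ref{lem:free} gives (ii). By Theorem~\ref{thm:known},
  (ii) implies (iii) and (iv). If (i) fails, then
  Propositions~\ref{prop:E} and~\ref{prop:counter} refute (iii), and
  together with Lemma~\ref{lem:free} they refute (iv).
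\end{proof}

\section{The criterion in practice}
\label{sec:practice}

\subsection{Weak Vop\v enka's principle}
A \emph{graph} is a set with a binary relation. \emph{Weak Vop\v
  enka's principle}~\cite{ART} asserts that there is no sequence of
graphs $(G_\alpha)$, indexed by all ordinals, such that
\begin{equation}\label{eq:wvp}
  |\Hom(G_\alpha,G_\beta)| = 1 \ \text{ for } \alpha \geqslant \beta\,,
  \qquad
  \Hom(G_\alpha,G_\beta) = \emptyset \ \text{ for } \alpha < \beta\,.
\end{equation}
It implies that every limit-closed subcategory of an ordinary locally
presentable category is reflective~\cite[Theorem~6.22]{AR}.
Wilson~\cite{Wilson2} showed that it holds just when the cardinality
of the universe is a Woodin cardinal. It is strictly weaker than
Vop\v enka's principle~\cite{Wilson1}, and whenever the latter fails
there are cocomplete categories with a small dense subcategory which
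are not locally presentable~\cite[Chapter~6]{AR}.

The next lemma is proved in Section~\ref{sec:deferred}.

\begin{Lemma}\label{lem:dense}
  If $\V_0$ has a small dense subcategory, then so does the underlying
  category of $[\C^\op,\V]$ for every small $\C$.
\end{Lemma}

\begin{Thm}\label{thm:wvp}
  Assume weak Vop\v enka's principle, and suppose that $\V_0$ has a
  small dense subcategory, as it does if it is locally presentable.
  Then every subcategory of arities in a complete or cocomplete
  $\V$-category is strongly amenable.
\end{Thm}

\begin{proof}
  In either case $\E$ is complete, so the $K$-nerves are closed under
  limits in $[\A^\op,\V]$, and $\Mod(\T)$ is closed under limits in
  $[\T^\op,\V]$. By Lemma~\ref{lem:dense}, the underlying category of
  $[\T^\op,\V]$ has a fully faithful, limit-preserving functor into a
  category of presheaves of sets. There $\Mod(\T)_0$ is limit-closed,
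  and hence reflective. So it is reflective in $[\T^\op,\V]_0$. Being
  closed under cotensors, $\Mod(\T)$ is reflective in $[\T^\op,\V]$,
  and Lemma~\ref{lem:free} applies.
\end{proof}

\subsection{Locally finitely presentable bases}
When the principle fails, non-reflective orthogonality classes are
known to exist in graphs~\cite{ART} and in abelian
groups~\cite{Prz}. To find enriched ones over a general base, we adapt
Prze\'zdziecki's idea of linearising over countable substructures. The
following lemma is proved in Section~\ref{sec:deferred}. For the free
abelian group functor it is a case of a lemma
in~\cite[Section~3]{Prz}, whose support argument we follow.

\begin{Lemma}\label{lem:finitary}
  Let $\Gamma \colon \Set \to \Set$ preserve filtered colimits, and
  let $\Lambda$ be a small poset in which every countable subset has
  an upper bound. If the limit of $S \colon \Lambda^\op \to \Set$ is a
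  singleton, then $\Gamma$ preserves this limit.
\end{Lemma}

\begin{Prop}\label{prop:lfp}
  Let $\V_0$ be locally finitely presentable and not a preorder. If
  weak Vop\v enka's principle fails, then some presheaf $\V$-category
  has a non-reflective orthogonality class.
\end{Prop}

\begin{proof}
  Take graphs as in~\eqref{eq:wvp}. None is empty, since $G_\alpha$
  has no map to $G_{\alpha+1}$. By a \emph{structure} we mean a set
  with three binary relations $R$, $\sim$ and $\prec$. Let $X_\alpha$
  be the disjoint union of the $G_i$ for $i \leqslant \alpha$, where
  $R$ is the edge relation, $x \sim y$ when $x$ and $y$ lie in the
  same summand, and $x \prec y$ when the summand of $x$ has smaller
  index than that of $y$. Let $M_\gamma$ be obtained from $X_\gamma$
  by also setting $x \prec y$ for all $x,y \in G_\gamma$.

  \emph{There is exactly one homomorphism
    $h_{\alpha\gamma} \colon X_\alpha \to M_\gamma$.} Indeed, a
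  function preserves $\sim$ and $R$ just when it maps each $G_i$ by a
  graph homomorphism into some $G_{k(i)}$. By~\eqref{eq:wvp}, such
  functions correspond to choices of $k(i) \leqslant \min(i,\gamma)$.
  Preservation of $\prec$ says that $i<j$ implies $k(i)<k(j)$ or
  $k(i)=k(j)=\gamma$. By induction, this holds just when
  $k(i) = \min(i,\gamma)$ for all $i$. Note that $h_{\gamma\gamma}$ is
  the identity function.

  Let $\C$ be a skeleton of the category of countable structures, and
  let $\P$ be the $\V$-category of presheaves on the free
  $\V$-category on $\C$. Each structure $X$ gives a presheaf
  $\widetilde X = \Hom({-},X) \cdot I$. This is the directed colimit
  of the representables $\widetilde B$, as $B$ ranges over the
  countable induced substructures of $X$. Thus
  \[
    \P(\widetilde X_\alpha, \widetilde M_\gamma) \cong
    \lim_{B \subseteq X_\alpha} \bigl(\Hom(B,M_\gamma) \cdot I\bigr)\,.
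  \]
  Now $\lim_B \Hom(B,M_\gamma) = \Hom(X_\alpha,M_\gamma)$ is a
  singleton. Apply Lemma~\ref{lem:finitary} to
  $\Gamma = \V_0(g,({-}) \cdot I)$ for each finitely presentable $g$.
  Since the $\V_0(g,{-})$ preserve limits and jointly reflect
  isomorphisms, we find that the map
  $I \to \P(\widetilde X_\alpha,\widetilde M_\gamma)$ naming
  $\widetilde h_{\alpha\gamma}$ is invertible. These maps are
  compatible with the inclusions $X_0 \to X_\alpha$. So every
  $\widetilde M_\gamma$ lies in $\Theta^\perp$, where $\Theta$ is the
  class of maps $\widetilde X_0 \to \widetilde X_\alpha$.

  Suppose that $\widetilde X_0$ had a reflection $L$ into
  $\Theta^\perp$. For each $\gamma$ we obtain maps
  $\widetilde X_\gamma \to L \to \widetilde M_\gamma$ under
  $\widetilde X_0$, and by orthogonality their composite is
  $\widetilde h_{\gamma\gamma}$. Evaluate at the one-point structure
  $c$ with empty relations. This exhibits the copower of $I$ by the
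  set $X_\gamma$ as a retract of $Lc$. As $\V_0$ is not a preorder,
  there are distinct parallel maps out of $I$, and so the injections
  of any copower of $I$ are distinct. Hence $\V_0(I,Lc)$ has at least
  $|\gamma|$ elements for every $\gamma$, which is absurd.
\end{proof}

This completes the preparation for our main theorem.

\begin{Thm}\label{thm:main}
  Let $\V_0$ be locally finitely presentable and not a preorder. The
  following are equivalent.
  \begin{enumerate}[(i)]
  \item Weak Vop\v enka's principle holds.
  \item For every subcategory of arities $\A$ in a complete or
    cocomplete $\V$-category, the adjunction~\eqref{eq:adj} exists,
    commutes with semantics as in Theorem~\ref{thm:known}, and
    restricts to an equivalence between $\A$-theories and
    $\A$-nervous monads.
  \item For every subcategory of arities in a cocomplete
    $\V$-category, $\Phi$ has a left adjoint.
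  \item For every subcategory of arities $\A$ in a cocomplete
    $\V$-category, each $\A$-theory is the theory of an $\A$-nervous
    monad.
  \end{enumerate}
\end{Thm}

\begin{proof}
  Theorems~\ref{thm:wvp} and~\ref{thm:known} show that (i) implies
  (ii), which clearly implies (iii) and (iv). If (i) fails, then so do
  (iii) and (iv), by Proposition~\ref{prop:lfp} and
  Theorem~\ref{thm:criterion}.
\end{proof}

\begin{Rk}
  Preorders must be excluded. Over such a base, a cocomplete
  $\V$-category with a small dense subcategory has a small complete
  lattice as its underlying category, up to equivalence, and so is
  covered by~\cite{BG}. If $\V_0$ is locally presentable but not
  locally finitely presentable, then Theorems~\ref{thm:criterion}
  and~\ref{thm:wvp} still apply. We have not determined whether weak
  Vop\v enka's principle is necessary for every such base other than a
  preorder.
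\end{Rk}

\subsection{A topological base}
Let $\V$ be the cartesian closed category of compactly generated
spaces, with no separation axiom. It is locally bounded, well-powered
and cowellpowered. The following result shows that the boundedness
hypothesis in Theorem~\ref{thm:bounded}, and the hypothesis on $\V_0$
in Theorem~\ref{thm:wvp}, cannot be dropped under any set-theoretic
assumption.

\begin{Prop}\label{prop:top}
  For this $\V$, there is a cocomplete $\V$-category with a
  subcategory of arities $\A$ on finitely many objects, and an
  $\A$-theory which is not the theory of any $\A$-nervous monad.
\end{Prop}

\begin{proof}
  Let $\P$ be the presheaf $\V$-category of diagrams of spaces
  $Z \to X \leftleftarrows R$. Let $X_\alpha \in \P$ consist of the
  compact ordinal space $[0,\alpha]$, with $Z = \{0\}$ and with $R$
  the discrete set of pairs $(i,i+1)$ for $i<\alpha$. Let $M_\gamma$
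  be $X_\gamma$ with the pair $(\gamma,\gamma)$ added to $R$. There is
  exactly one map $X_\alpha \to M_\gamma$, given by
  $i \mapsto \min(i,\gamma)$. Uniqueness follows by induction on $i$,
  using continuity and the Hausdorff property at limit ordinals.

  So each $\P(X_\alpha,M_\gamma)$ is a one-point space, and each
  $M_\gamma$ is orthogonal to all the inclusions $X_0 \to X_\alpha$.
  If $L$ were a reflection of $X_0$ into this orthogonality class,
  then for every $\gamma$ the injective map $X_\gamma \to M_\gamma$
  would factor through $L$, which is impossible. Now apply
  Propositions~\ref{prop:E} and~\ref{prop:counter} and
  Lemma~\ref{lem:free}. The resulting $\A$ has at most six objects.
\end{proof}

\section{The need for colimits}
\label{sec:colimits}

It remains to ask whether cocompleteness could itself be weakened. For
$\V = \Set$, we show that only the initial object can be spared.

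\begin{Thm}\label{thm:colimits}
  Let $\E$ be an ordinary category with split idempotents and a small
  dense subcategory. Consider the conditions:
  \begin{enumerate}[(a)]
  \item every subcategory of arities in $\E$ is strongly amenable;
  \item $\E$ has colimits of all non-empty small diagrams.
  \end{enumerate}
  Then (a) implies (b). The converse holds if $\E$ is accessible, and
  it holds for all $\E$ if and only if weak Vop\v enka's principle
  does.
\end{Thm}

\begin{proof}
  Assume (a). Let $D \colon \mathcal I \to \E$ be a small diagram,
  choose $i_0 \in \mathcal I$, and put $X = Di_0$. Recall that we may
  add any small set of objects to a subcategory of arities.

  First take arities containing $X$, and freely adjoin a morphism
  $X \to X$. A model is an object $Z$ with a function
  $\omega \colon \E(X,Z) \to \E(X,Z)$. Let $u \colon X \to W$ exhibit
  the free model on $X$, and put $v = \omega(u)$. Given
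  $x,x' \colon X \to Z$, make $Z$ a model by taking $\omega$ to be
  constant at $x'$. Freeness gives $h \colon W \to Z$ with $hu = x$,
  and then $hv = x'$. So every pair of maps out of $X$ is of the form
  $(hu,hv)$.

  Next take arities containing $W$ and each $Di$. Adjoin morphisms
  $\omega_i \colon Di \to X$, subject to the equations
  $\omega_j \circ Df = \omega_i$ for $f \colon i \to j$, and
  $u \omega_i = v \omega_i$. By the first equations, a model is an
  object $Z$ with a function
  $\omega \colon \E(X,Z) \to \mathrm{Cocone}(D,Z)$. By the previous
  paragraph, the remaining equations say exactly that $\omega$ is
  constant. Let $x_0 \colon X \to C$ exhibit the free model on $X$,
  and put $d_0 = \omega(x_0)$. Given $x \colon X \to Z$ and a cocone
  $d$ with vertex $Z$, make $Z$ a model with constant value $d$. A map
  $h \colon C \to Z$ is then a homomorphism just when $hd_0 = d$. So
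  there is a unique $h$ with $hx_0 = x$ and $hd_0 = d$; that is, $C$
  represents $\E(X,{-}) \times \mathrm{Cocone}(D,{-})$. The functor
  $\mathrm{Cocone}(D,{-})$ is a retract of this one, via
  $d \mapsto (d_{i_0},d)$. As idempotents split, it too is
  representable, which proves (b).

  Now assume (b), and that either $\E$ is accessible or weak Vop\v
  enka's principle holds. If $\E$ has an initial object, then it is
  cocomplete, and (a) follows from Examples~\ref{exs:bounded}(i) or
  Theorem~\ref{thm:wvp}. Otherwise, let $\A$ be a subcategory of
  arities. No object of $\E$ has an empty nerve, as such an object
  would be initial. So $\A$ remains dense in the category $\E_\bot$
  obtained by adjoining a strict initial object. This category is
  cocomplete, and is accessible if $\E$ is. By the previous case,
  every $\A$-pretheory has free models in $\E_\bot$. The free model on
  $X \in \E$ receives a map from $X$, and hence lies in $\E$. This
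  proves (a).

  Finally, if the principle fails, then Theorem~\ref{thm:main}
  provides a cocomplete $\E$ which does not satisfy (a).
\end{proof}

So among accessible categories, those having free models for every
pretheory on every choice of arities are exactly those which are
locally presentable, possibly after adjoining an initial object.

\section{Deferred proofs}
\label{sec:deferred}

\subsection{Factorisations of families}

\begin{proof}[Proof of Lemma~\ref{lem:sources}]
  Given $(f_i \colon X \to Z_i)$, let $e \colon X \to Y$ be the wide
  pushout of all covers through which every $f_i$ factors. Then $e$ is
  a cover, and $f_i = m_i e$ for unique $m_i$. Given $c$, $u$ and
  $v_i$ as in the definition of joint embedding, let
  $c' \colon Y \to Y'$ and $u' \colon B' \to Y'$ form the pushout of
  $c$ and $u$. Every $f_i$ factors through the cover $c'e$, so there
  is an $r$ with $rc'e = e$, whence $rc' = 1$. Then $d = ru'$
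  satisfies $dc = u$, and $m_i d = v_i$ because $c$ is epic.

  Let $(m_i)$ be a joint embedding, and suppose $m_i f = m_i g$ for
  all $i$. The coequaliser $c$ of $f$ and $g$ is a cover, by
  properness, and each $m_i$ factors through it. Taking $u = 1$ shows
  that $c$ is split monic, so $f = g$. Finally, if $(m_i k)$ is a
  joint embedding, factor $k$ as a cover $c$ followed by an embedding.
  Taking $u = 1$ again shows that $c$ is split monic, and hence
  invertible.
\end{proof}

\subsection{Density in presheaf categories}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
  Choose a small dense $\G \subseteq \V_0$, and enlarge it so as to be
  closed under $\otimes$. We show that the presheaves $g \cdot c$,
  with $g \in \G$ and $c \in \C$, are dense. Maps $g \cdot c \to Y$
  correspond to maps $g \to Yc$. Let $\varphi$ be a map between the
  nerves of $Y$ and $Y'$ with respect to these objects. By density of
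  $\G$, there are unique maps $f_c \colon Yc \to Y'c$ such that
  $\varphi(y) = f_c y$ for all $y \colon g \to Yc$.

  It remains to check that $f$ is $\V$-natural, which is an equation
  between two maps $\C(b,c) \otimes Yc \to Y'b$. Take
  $u \colon g \to \C(b,c)$ and $y \colon g' \to Yc$ with
  $g,g' \in \G$. Naturality of $\varphi$ at the map
  $(g \otimes g') \cdot b \to g' \cdot c$ induced by $u$ says that the
  equation holds after composing with $u \otimes y$. These maps are
  jointly epic, since $\G$ is a generator and $\V$ is closed.
\end{proof}

\subsection{Finitary functors and codirected limits}

\begin{proof}[Proof of Lemma~\ref{lem:finitary}]
  The unique element of $\lim S$ gives each $S_i$ a basepoint, and the
  transition maps preserve these. Each $1 \to S_i$ is split monic, so
  $\Gamma 1 \to \lim_i \Gamma S_i$ is injective.

  For a pointed set $P$, say that a pointed subset $B$ \emph{supports}
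  $x \in \Gamma P$ if $x$ lies in the image of $\Gamma B$.
  Equivalently, $\Gamma(e_B)$ fixes $x$, where $e_B \colon P \to P$
  fixes $B$ and sends everything else to the basepoint. Now
  $e_B e_{B'} = e_{B \cap B'}$, and $\Gamma$ preserves filtered
  colimits. So $x$ has a least support $\supp x$, which is finite. For
  a pointed map $f$ we have $\supp (\Gamma f)(x) \subseteq f(\supp x)$.

  Let $(x_i) \in \lim_i \Gamma S_i$. The numbers $n_i = |\supp x_i|$
  increase with $i$. They are bounded, since countable subsets of
  $\Lambda$ have upper bounds, so they attain a maximum at some $i_0$.
  For $i_0 \leqslant i \leqslant j$, the image of $\supp x_j$ in $S_i$
  contains $\supp x_i$. The transition map therefore restricts to a
  bijection $\supp x_j \to \supp x_i$. Hence each element of
  $\supp x_{i_0}$ lifts to a compatible family over the cofinal set of
  $i \geqslant i_0$, and so to an element of $\lim S$. It must then be
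  the basepoint. Thus $n_i = 1$ for all $i$, and each $x_i$ comes from
  a unique element of $\Gamma 1$. By directedness, this element does
  not depend on $i$.
\end{proof}

\end{document}
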